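\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\vspace{1em}}

\title{{\bf $P(z)$- and $Q(z^{-1})$-tensor products:\\
A comparison without intertwining operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lepowsky and Zhang proved that in any full subcategory of the
strongly graded generalized modules for a M\"obius or conformal vertex
algebra, two objects have a $P(z)$-tensor product exactly when they
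have a $Q(z^{-1})$-tensor product. We give a short proof in the same
generality, starting from the definitions. It rests on the
$\mathfrak{sl}(2)$-commutator axioms and one identity between
substitutions in rational functions.
\end{abstract}

\tableofcontents
\vspace{2em}

This note concerns Part III \cite{HLZ3} of the logarithmic tensor
category theory of Huang, Lepowsky and Zhang. We reprove Theorem 4.51
and Corollary 4.52 of that paper, which appear below as Theorem
\ref{main} and Corollary \ref{cor}. The notions of algebra and module
are those of Part I \cite{HLZ1}. We use only definitions from the
series, and we recall what we need of them.

\section{Intertwining maps, rational functions and the comparison of
the two tensor products}

The $P(z)$- and $Q(z)$-tensor products were introduced by Huang and
Lepowsky \cite{HL} and extended to generalized modules in \cite{HLZ3}.
Both are defined by universal properties. To compare them, one
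therefore needs a natural bijection $\mu$ from $P(z)$-intertwining
maps to $Q(z^{-1})$-intertwining maps. In \cite{HLZ3}, $\mu$ is a
composite of six isomorphisms. One passes to logarithmic intertwining
operators, applies a skew-symmetry, an adjoint and a second
skew-symmetry, returns to intertwining maps, and transposes. These
steps depend on the theory of contragredient modules \cite{HLZ1} and
on logarithmic formal calculus \cite{HLZ2}.

A closed formula for the composite is also given in \cite{HLZ3}. We
take that formula as the definition of $\mu$ and verify it in one
step. We first write each notion of intertwining map as a single
equation depending on a rational function. We then show that a
translation, an inversion and a second translation carry one equation
to the other. Earlier work is discussed further in Remarks
\ref{credit} and \ref{geometry}.

\begin{assum}
We fix abelian groups $A\subset\tilde A$, a strongly $A$-graded
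M\"obius or conformal vertex algebra $V$, and $z\in\C^\times$. The word
``module'' means strongly $\tilde A$-graded generalized $V$-module.
We let $\mathcal C$ be any full subcategory of the category
$\mathcal{GM}_{sg}$ of these modules, or of the category
$\mathcal M_{sg}$ of those on which $L(0)$ is semisimple.
\end{assum}

\subsection{Modules, intertwining maps and the notions of tensor product}

We need the following parts of the definitions in \cite[Section
2]{HLZ1}. A module is a direct sum
$W=\coprod_{\beta\in\tilde A,\,n\in\C}W^{(\beta)}_{[n]}$, where the
weight $n$ is the generalized eigenvalue of $L(0)$. For each $\beta$
and $n$,
\begin{equation}\label{trunc}
W^{(\beta)}_{[n-k]}=0\quad\mbox{for all large }k\in\N.
\end{equation}
The algebra $V$ is itself a module, on which $L(0)$ is semisimple with
integral eigenvalues. The operators $L(-1),L(0),L(1)$ preserve each
$W^{(\beta)}$ and satisfy $[L(i),L(j)]=(i-j)L(i+j)$. Write
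$Y(v,x)=\sum_{n\in\Z}v_nx^{-n-1}$. If $v\in V^{(\alpha)}$ has weight
$h$, then $v_nW^{(\beta)}\subset W^{(\alpha+\beta)}$, and the
commutator and $L(-1)$-derivative axioms read
\begin{equation}\label{comm}
\begin{gathered}
{[L(-1),v_n]}=-nv_{n-1},\qquad [L(0),v_n]=(h-n-1)v_n,\\
[L(1),v_n]=(L(1)v)_n+(2h-n-2)v_{n+1}.
\end{gathered}
\end{equation}
Module maps preserve the gradings and commute with the $v_n$ and the
$L(j)$. By (\ref{trunc}), $L(1)$ is locally nilpotent, so one can form
the opposite vertex operator
\[
Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}).
\]

Put $\overline W=\prod_nW_{[n]}$ and
$\widehat W=\coprod_\beta\overline{W^{(\beta)}}\subset\overline W$.
Consider a series $\sum_iX_i$ of doubly homogeneous operators on $W$,
with integral weights and with only finitely many $\tilde A$-degrees.
Call it {\it lowering} if the weights of the $X_i$ tend to $-\infty$,
and {\it raising} if they tend to $+\infty$; finite sums count as
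both. By (\ref{trunc}), a lowering series acts on $W$ and a raising
series acts on $\widehat W$, each homogeneous component of the result
being a finite sum. Series of the same kind can therefore be
multiplied and rearranged freely. In particular, for $a\in\C$,
$e^{aL(1)}$ is invertible on $W$ and $e^{aL(-1)}$ is invertible on
$\widehat W$.

For each $c\in\C^\times$ choose a logarithm $\ell$ and put
$c^{L(0)}=e^{\ell L(0)}$. This is an invertible operator on every
$W^{(\beta)}_{[n]}$, and hence on $W$ and on $\widehat W$.

The next two definitions restate Definitions 4.2, 4.36, 4.15 and 4.47
of \cite{HLZ3}. Juxtaposition of maps denotes composition,
$\delta(x)=\sum_{n\in\Z}x^n$, and binomials are expanded in
nonnegative powers of their second summand.

\begin{defi}{\rm
Let $W_1,W_2,W_3$ be modules. A linear map
$I:W_1\otimes W_2\to\overline W_3$ is {\it grading-compatible} if it
sends each $W_1^{(\beta)}\otimes W_2^{(\gamma)}$ into
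$\overline{W_3^{(\beta+\gamma)}}$. Its image then lies in
$\widehat W_3$. Such a map is a {\it $P(z)$-intertwining map} if, for
$v\in V$ and $j=-1,0,1$,
\begin{align}
x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)Y(v,x_1)I
&=z^{-1}\delta\Big(\frac{x_1-x_0}{z}\Big)I(Y(v,x_0)\otimes1)\nonumber\\
&\quad+x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)I(1\otimes Y(v,x_1)),
\label{PJ}\\
L(j)I&=\sum_{i=0}^{j+1}\binom{j+1}{i}z^iI(L(j-i)\otimes1)
+I(1\otimes L(j)).\label{PL}
\end{align}
It is a {\it $Q(z)$-intertwining map} if instead
\begin{align}
z^{-1}\delta\Big(\frac{x_1-x_0}{z}\Big)Y^o(v,x_0)I
&=x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)I(Y^o(v,x_1)\otimes1)\nonumber\\
&\quad-x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)I(1\otimes Y(v,x_1)),
\label{QJ}\\
L(-j)I&=\sum_{i=0}^{j+1}\binom{j+1}{i}(-z)^i
I\big(L(i-j)\otimes1-1\otimes L(j-i)\big).\label{QL}
\end{align}
(The lower truncation condition listed in \cite{HLZ3} holds for every
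grading-compatible map, by (\ref{trunc}).)}
\end{defi}

\begin{defi}{\rm
Let $W_1,W_2$ be objects of $\mathcal C$. Their {\it $P(z)$-products}
in $\mathcal C$ are the pairs $(W;I)$ with $W$ in $\mathcal C$ and
$I:W_1\otimes W_2\to\overline W$ a $P(z)$-intertwining map. A morphism
$(W_3;I_3)\to(W_4;I_4)$ is a module map $\eta:W_3\to W_4$ whose
componentwise extension $\overline\eta$ satisfies
$\overline\eta I_3=I_4$. A {\it $P(z)$-tensor product} is an initial
object of this category. Replacing $P$ by $Q$ defines
{\it $Q(z)$-products} and {\it $Q(z)$-tensor products}.}
\end{defi}

\subsection{Rational functions and a reformulation of the notions of
intertwining map}

To treat (\ref{PL}) and (\ref{QL}) together with the Jacobi
identities, we adjoin to the vector space $V$ a new symbol $\varpi$,
with $L(0)\varpi=2\varpi$ and $L(1)\varpi=0$. We give it just three
modes on each module:
\[
\varpi_0=L(-1),\qquad\varpi_1=L(0),\qquad\varpi_2=L(1).
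\]
For $v=\varpi$ and $n=0,1,2$, the formulas (\ref{comm}) are the
$\mathfrak{sl}(2)$ relations, since the undefined modes $\varpi_{-1}$
and $\varpi_3$ occur with coefficient zero. Set
\[
F=(V\otimes\C(t))\oplus\C\varpi\oplus\C\varpi t\oplus\C\varpi t^2,
\]
and let $F_z$ be the subspace of elements with no poles outside
$\{0,z,\infty\}$.

Let $\iota_+$ and $\iota_-$ denote Laurent expansion at $t=0$ and at
$t=\infty$, respectively. Put $\tau(vt^n)=v_n$ and, applying $\tau$
term by term,
\[
\tau^\pm(f)=\tau(\iota_\pm f)\qquad(f\in F).
\]
For any module $W$, the series $\tau^+(f)$ is lowering and acts on
$W$, while $\tau^-(f)$ is raising and acts on $\widehat W$.

For $a\in\C$ and $c\in\C^\times$, define translation, dilation and
inversion by
\begin{gather*}
(T_af)(t)=f(t+a),\qquad(D_cf)(t)=c^{L(0)-1}f(t/c),\\
(Sf)(t)=e^{t^{-1}L(1)}(-t^2)^{L(0)-1}f(1/t).
\end{gather*}
For $v$ of weight $h$ we have the finite sum
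\begin{equation}\label{Smode}
S(vt^n)=(-1)^{h-1}\sum_{k\ge0}\frac1{k!}(L(1)^kv)\,t^{2h-2-n-k}.
\end{equation}
In particular $S(\varpi t^n)=-\varpi t^{2-n}$, so all three operators
preserve $F$. The formula for $S$ also applies to Laurent expansions,
and $S\iota_\pm=\iota_\mp S$. Comparing (\ref{Smode}) with the
definition of $Y^o$ gives
\begin{equation}\label{Yo}
Y^o(v,x)=-\sum_{n\in\Z}\tau(S(vt^n))x^{-n-1}\qquad(v\in V).
\end{equation}

\begin{propo}\label{reform}
A grading-compatible map $I$ is a $P(z)$-intertwining map if and only
if
\begin{equation}\label{P}
\tau^-(f)I=I\big(\tau^+(T_zf)\otimes1+1\otimes\tau^+(f)\big)
\quad\mbox{for all }f\in F_z.
\end{equation}
It is a $Q(z)$-intertwining map if and only if
\begin{equation}\label{Q}
\tau^-(ST_zg)I=I\big(\tau^+(Sg)\otimes1+1\otimes\tau^+(g)\big)
\quad\mbox{for all }g\in F_z.
\end{equation}
\end{propo}
\pf Let $r(t)=t^m(t-z)^n$ with $m,n\in\Z$. The binomial theorem gives
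\begin{align*}
{\rm Res}_{x_0}\,x_0^nx_1^m\,x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)
&=(\iota_-r)(x_1),\\
{\rm Res}_{x_0}\,x_0^nx_1^m\,x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)
&=(\iota_+r)(x_1),\\
{\rm Res}_{x_1}\,x_0^nx_1^m\,z^{-1}\delta\Big(\frac{x_1-x_0}{z}\Big)
&=(\iota_+T_zr)(x_0).
\end{align*}
So the coefficient of $x_0^{-n-1}x_1^{-m-1}$ in (\ref{PJ}) is
(\ref{P}) for $f=vr$. By (\ref{Yo}), the same coefficient in
(\ref{QJ}) is the negative of (\ref{Q}) for $g=vr$. Also, (\ref{PL})
is (\ref{P}) for $f=\varpi t^{j+1}$, and (\ref{QL}) is the negative of
(\ref{Q}) for $g=\varpi(t-z)^{j+1}$. The elements $f$ just listed span
$F_z$, and so do the elements $g$. \epf

\begin{lemma}\label{conj}
For $f\in F$, $a\in\C$ and $c\in\C^\times$,
\begin{align}
e^{-aL(-1)}\tau^-(f)&=\tau^-(T_af)\,e^{-aL(-1)},\label{c1}\\
e^{aL(1)}\tau^+(Sf)&=\tau^+(ST_af)\,e^{aL(1)},\label{c2}\\
c^{L(0)}\tau^\pm(f)&=\tau^\pm(D_cf)\,c^{L(0)}.\label{c3}
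\end{align}
\end{lemma}
\pf Let $vt^n\in F$, with $v$ of weight $h$. By (\ref{comm}),
$c^{L(0)}v_n=c^{h-n-1}v_nc^{L(0)}$, which gives (\ref{c3}). We claim
that
\[
[-L(-1),\tau(vt^n)]=\tau(nvt^{n-1}),\qquad
[L(1),\tau(S(vt^n))]=\tau(S(nvt^{n-1})).
\]
The first formula is in (\ref{comm}). For the second, put
$u_k=(L(1)^kv)_{2h-1-n-k}$. By (\ref{Smode}) and (\ref{comm}), its
left-hand side is
\[
(-1)^{h-1}\sum_{k\ge0}\frac{u_{k+1}+(n-k)u_k}{k!}
=(-1)^{h-1}\sum_{k\ge0}\frac{nu_k}{k!},
\]
which is its right-hand side.

Thus bracketing $\tau^-(f)=\tau(\iota_-f)$ with $-L(-1)$, or
$\tau^+(Sf)=\tau(S\iota_-f)$ with $L(1)$, has the effect of
differentiating $\iota_-f$. Now apply
$e^{aL}Xe^{-aL}=e^{a\,{\rm ad}L}X$ and Taylor's formula
$e^{a\,d/dt}\iota_-f=\iota_-T_af$ to obtain (\ref{c1}) and (\ref{c2}).
The rearrangements are valid because all the operator series are
raising in the first case and lowering in the second. \epf

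\begin{lemma}\label{relation}
We have $S^2=1$ and
\begin{equation}\label{rel}
T_{-z}\,S\,T_{1/z}=S\,T_{-1/z}\,S\,D_{-z^2}.
\end{equation}
This operator maps $F_{1/z}$ bijectively onto $F_z$.
\end{lemma}
\pf Since $L(1)$ lowers weights by one,
$p^{L(0)}e^{qL(1)}=e^{(q/p)L(1)}p^{L(0)}$ for $p,q\in\C(t)$ with
$p\ne0$. Writing $u=t^{-1}+a$, we get
\begin{align*}
(ST_aSf)(t)
&=e^{t^{-1}L(1)}(-t^2)^{L(0)-1}e^{u^{-1}L(1)}(-u^2)^{L(0)-1}f(1/u)\\
&=e^{a(1+at)^{-1}L(1)}(1+at)^{2L(0)-2}f\Big(\frac t{1+at}\Big).
\end{align*}
For $a=0$ this says that $S^2=1$. For $a=-1/z$ and $f=D_{-z^2}g$, the
last expression is
\[
e^{(t-z)^{-1}L(1)}\big({-}(t-z)^2\big)^{L(0)-1}
g\Big(\frac1{t-z}+\frac1z\Big),
\]
which is $(T_{-z}ST_{1/z}g)(t)$. Finally, $T_{1/z}$, $S$ and $T_{-z}$
give successive bijections $F_{1/z}\to F_{-1/z}\to F_{-z}\to F_z$.
\epf

\begin{rema}\label{credit}{\rm
The maps $\tau$, $\iota_\pm$ and $T_a$, and the use of rational
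functions to encode the Jacobi identities, come from \cite[Section
3]{HL} and \cite[Section 5]{HLZ4}. Our $S$ is the negative of the
opposite-operator involution used there. Lemma \ref{conj} and the
equality $S^2=1$ are forms of standard formulas in \cite{FHL}; see
especially its Sections 5.2 and 5.3. Stating the $L(1)$-conjugation
formula for $Sf$ instead of $f$ is what reduces it to Taylor's
formula. The identity (\ref{rel}) lifts a familiar relation between
fractional linear transformations.}
\end{rema}

\subsection{Equivalence of the $P(z)$- and $Q(z^{-1})$-tensor products}

\begin{theo}[{\cite[Theorem 4.51]{HLZ3}}]\label{main}
Two objects $W_1$ and $W_2$ of $\mathcal C$ have a $P(z)$-tensor
product in $\mathcal C$ if and only if they have a $Q(z^{-1})$-tensor
product in $\mathcal C$.
\end{theo}
\pf Let $W_3$ be any module. The operators
\[
U_1=e^{z^{-1}L(1)},\qquad U_2=e^{-z^{-1}L(1)}(-z^2)^{L(0)},\qquad
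U_3=e^{-zL(-1)}
\]
on $W_1$, $W_2$ and $\widehat W_3$, respectively, are invertible and
preserve $\tilde A$-degrees. Hence
\begin{equation}\label{mu}
\mu(I)=U_3\,I\,(U_1\otimes U_2)
\end{equation}
defines a linear automorphism of the space of grading-compatible maps
$W_1\otimes W_2\to\overline W_3$.

Let $g\in F_{1/z}$ and put $f=T_{-z}ST_{1/z}g$, so that
$T_zf=ST_{1/z}g$. Then (\ref{c1}) and (\ref{c2}) give
\[
\tau^-(ST_{1/z}g)\,U_3=U_3\,\tau^-(f),\qquad
U_1\,\tau^+(Sg)=\tau^+(T_zf)\,U_1.
\]
By (\ref{c3}), (\ref{c2}) and Lemma \ref{relation},
\[
U_2\,\tau^+(g)=\tau^+(ST_{-1/z}SD_{-z^2}g)\,U_2=\tau^+(f)\,U_2.
\]
These three equalities yield
\begin{align*}
&\tau^-(ST_{1/z}g)\mu(I)
-\mu(I)\big(\tau^+(Sg)\otimes1+1\otimes\tau^+(g)\big)\\
&\qquad=U_3\Big(\tau^-(f)I
-I\big(\tau^+(T_zf)\otimes1+1\otimes\tau^+(f)\big)\Big)(U_1\otimes U_2).
\end{align*}
As $g$ runs through $F_{1/z}$, $f$ runs through $F_z$. By Proposition
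\ref{reform}, $\mu(I)$ is therefore a $Q(z^{-1})$-intertwining map if
and only if $I$ is a $P(z)$-intertwining map.

A module map $\eta:W_3\to W_4$ commutes with $L(-1)$, so
$\mu(\overline\eta I)=\overline\eta\mu(I)$. Since $\mu$ is injective,
$\overline\eta I_3=I_4$ is equivalent to
$\overline\eta\mu(I_3)=\mu(I_4)$. Thus
\[
(W;I)\mapsto(W;\mu(I)),\qquad\eta\mapsto\eta
\]
is an isomorphism from the category of $P(z)$-products of $W_1$ and
$W_2$ in $\mathcal C$ to the category of their $Q(z^{-1})$-products in
$\mathcal C$. One has an initial object exactly when the other does.
\epf

The case $z_1=z$ of the next statement is \cite[Corollary 4.52]{HLZ3}.

\begin{corol}\label{cor}
Let $z_1\in\C^\times$. Then $W_1$ and $W_2$ have a $P(z)$-tensor
product in $\mathcal C$ if and only if they have a $Q(z_1)$-tensor
product in $\mathcal C$. When these exist, their underlying modules
are isomorphic.
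\end{corol}
\pf For $c\in\C^\times$ we have $D_cF_z=F_{cz}$ and
$D_cT_z=T_{cz}D_c$. By (\ref{c3}) and (\ref{P}), the map
\[
I\mapsto c^{L(0)}I\,(c^{L(0)}\otimes c^{L(0)})^{-1}
\]
is a bijection from $P(z)$- to $P(cz)$-intertwining maps. It commutes
with composition by module maps, so it identifies the two categories
of products. Take $c=(zz_1)^{-1}$ and apply Theorem \ref{main} with
$z_1^{-1}$ in place of $z$. Neither identification changes the
underlying module. \epf

\begin{rema}{\rm
If the logarithm of $-z^2$ is chosen to be $\pi i-2\log(z^{-1})$, then
(\ref{mu}) is the map $\mu$ of \cite{HLZ3}, so the two proofs produce
the same $Q(z^{-1})$-tensor product. The proof above uses neither the
Jacobi identity of $V$ and its modules nor the finite-dimensionality
of the spaces $W^{(\beta)}_{[n]}$. In particular, the theorem remains
true when that finiteness condition is dropped, although a module then
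need not agree with its double contragredient.}
\end{rema}

\begin{rema}\label{geometry}{\rm
The substitution $t\mapsto(t-z)^{-1}+z^{-1}$ behind (\ref{rel}) takes
the punctures $\infty,z,0$ of $P(z)$ to the punctures
$z^{-1},\infty,0$ of $Q(z^{-1})$. This geometric picture goes back to
\cite{HL}, and two other approaches for vertex operator algebras are
close to ours. Li \cite{L} constructs regular representations
$\mathcal D_{P(z)}(W)$ and $\mathcal D_{Q(z)}(W)$ inside $W^*$, which
govern the two kinds of intertwining map, and shows by inversion that
$\mathcal D_{Q(z)}(W)=\mathcal D_{P(-z^{-1})}(W)$ as vector spaces.
Alternatively, one can pass to three-point conformal blocks (see
\cite{Z}, \cite{Ar}) and use their independence of local coordinates
(see \cite{FB} and \cite[Proposition 2.20]{G}). That route rests on
Huang's representation of the group of coordinate changes and his
transformation law for vertex operators \cite{H}. Our proof needs
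neither the regular representations nor the general theory of
coordinate changes. With the substitution factored as
$T_{-z}ST_{1/z}$, the comparisons on $W_1$ and $W_3$ are Taylor's
formula, and the comparison on $W_2$ is the identity (\ref{rel}).}
\end{rema}

\end{document}
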